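\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ex}{\mathrm{ex}}

\title{The Price of Fault Tolerance in $(\alpha,\beta)$-Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to $\log\log k$ factors, the best multiplicative stretch of a spanner that tolerates $f$ faults and has $\mathrm{poly}(f)\,n^{1+1/k}$ edges. Our results hold for both vertex and edge faults.

Our first main result is a randomized polynomial-time construction of $f$-fault-tolerant $(O(\log k/\delta),O(k))$-spanners with $k^{O(1)}f^{1+\delta}n^{1+1/k}$ edges, for every $\delta\in(0,1)$. This is the stretch of the fault-free spanners of Chechik and Lifshitz. An overhead of $f^{1+\delta}$ was previously known only down to multiplicative stretch $O(\sqrt k)$, and a polynomial overhead only down to $k^{\varepsilon}$. More generally, for every $\alpha$ above an absolute constant we obtain multiplicative stretch $\alpha$ with overhead $f^c$, where $c=k^{O(1/\alpha)}$.

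Our second main result is a nearly matching lower bound that holds for \emph{every} additive stretch $\beta=\beta(\alpha,k)$: the exponent must satisfy $c\ge k^{\Omega(1/(\alpha(\log\log k)^2))}/\mathrm{polylog}\,k$. Thus stretch $O(\log k)$ is possible with almost linear overhead, while stretch $(\log k)^{1-\varepsilon}$ is impossible with any fixed polynomial overhead. Without faults, stretch $1+\varepsilon$ is possible.
\end{abstract}

\section{Introduction}

Let $G$ be an undirected, unweighted graph on $n$ vertices. A spanner of $G$ is a sparse subgraph whose distances are close to those of $G$.

\begin{definition}[$(\alpha,\beta)$-spanner]
A subgraph $H\subseteq G$ is an \emph{$(\alpha,\beta)$-spanner} if $\dist_H(u,v)\le\alpha\,\dist_G(u,v)+\beta$ for all vertices $u,v$.
\end{definition}

Every graph has a $(2k-1,0)$-spanner with $O(n^{1+1/k})$ edges \cite{ADDJS}. An additive term allows a much smaller $\alpha$ with the same exponent of $n$. The known pairs $(\alpha,\beta)$ include $(k,k-1)$ \cite{BKMP}, $(O(k^\varepsilon),O_\varepsilon(k))$ \cite{BLP}, and $(O(\log k),O(k))$ \cite{CL}. If $\beta$ may be any function of $k$ and $\varepsilon$, then even $\alpha=1+\varepsilon$ is possible \cite{EP}.

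Networks lose nodes and links, and one would like a spanner to remain valid when they do.

\begin{definition}[FT spanner]
A subgraph $H\subseteq G$ is an \emph{$f$-VFT ($f$-EFT) $(\alpha,\beta)$-spanner} if $H-F$ is an $(\alpha,\beta)$-spanner of $G-F$ whenever $F$ is a set of at most $f$ vertices (edges). We write $f$-FT in statements that hold for both models.
\end{definition}

For stretch $(2k-1,0)$, fault tolerance multiplies the size by $O(f)$ or less \cite{CLPR,BP}. For general $(\alpha,\beta)$, the generic sampling method \cite{DK,BCPS} has an overhead that is exponential in $f$ or in $\beta/\alpha$. Popova and Tzalik \cite{PT} showed that a linear overhead suffices for EFT $(k,k-1)$-spanners. Parter, Popova and Tzalik \cite{PPT} extended this to vertex faults. They also obtained overhead $f^{1+\delta}$ for $\alpha=O_\delta(\sqrt k)$, in time $\tilde O(fn^{\sqrt k})$, and overhead $f^{\exp(1/\varepsilon)}$ for $\alpha=O_\varepsilon(k^\varepsilon)$. They asked for faster constructions, and for fault-tolerant analogues of the spanners of \cite{CL} and of near-additive spanners.

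Our first main result is a polynomial-time construction for every $\alpha$ above a constant.

\begin{theorem}\label{thm:upper}
There is a constant $C$ with the following property. Let $C\le\alpha\le k$ and $c=k^{C/\alpha}$. Every $n$-vertex multigraph has an $f$-FT $(\alpha,Cck)$-spanner with at most $k^{Cc}f^{c}n^{1+1/k}$ edges. It can be computed with high probability in time polynomial in $|G|$, $f$ and $k$.
\end{theorem}

\begin{corollary}
For every $\delta\in(0,1)$, every graph has an $f$-FT $(O(\log k/\delta),O(k))$-spanner with $k^{O(1)}f^{1+\delta}n^{1+1/k}$ edges.
\end{corollary}

To get the corollary take $\alpha=\Theta(\log k/\delta)$; if this exceeds $k$, a multiplicative spanner suffices. For $k=\log n$ and fixed $\delta$, the stretch is $(O(\log\log n),O(\log n))$ and the size is $\tilde O(f^{1+\delta}n)$. Table~\ref{tab} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{llll}
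\toprule
$(\alpha,\beta)$ & Faults & Size & Ref.\\ \midrule
$(k,k-1)$ & edge & $O(fn^{1+1/k})$ & \cite{PT}\\
$(k,k-1)$ & vertex & $O(k^3fn^{1+1/k})$ & \cite{PPT}\\
$(O_\delta(\sqrt k),O_\delta(k))$ & vertex & $\tilde O(f^{1+\delta}n^{1+1/k})$ & \cite{PPT}\\
$(O_\varepsilon(k^\varepsilon),O_\varepsilon(k))$ & vertex & $\tilde O(f^{\exp(1/\varepsilon)}n^{1+1/k})$ & \cite{PPT}\\
$(O(\log k/\delta),O(k))$ & both & $k^{O(1)}f^{1+\delta}n^{1+1/k}$ & \textbf{new}\\
\bottomrule
\end{tabular}
\caption{Size bounds for $f$-FT $(\alpha,\beta)$-spanners.}\label{tab}
\end{table}

Our second main result shows that this tradeoff is nearly optimal, however large $\beta$ is. Fix a fault model. Let $c^*(\alpha,k)$ be the infimum of all $c$ such that, for some $\beta$ and all $f$, every graph has an $f$-FT $(\alpha,\beta)$-spanner with $O(f^cn^{1+1/k})$ edges. Both $\beta$ and the hidden constant may depend arbitrarily on $\alpha$, $k$ and $c$. Theorem~\ref{thm:upper} gives $c^*(\alpha,k)\le k^{O(1/\alpha)}$.

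\begin{theorem}\label{thm:lower}
There is a constant $C$ such that for all $\alpha\ge1$ and $k\ge C$, in both fault models and already for simple graphs,
\[
c^*(\alpha,k)\ \ge\ \frac{k^{1/(C\alpha(\log\log k)^2)}}{(\log k)^{C}}.
\]
\end{theorem}

So the least $\alpha$ for which the exponent stays bounded as $k$ grows lies between $\Omega(\log k/(\log\log k)^3)$ and $O(\log k)$. In particular, near-additive spanners cannot be made fault tolerant at a fixed polynomial cost in $f$. The theorem does not assume the girth conjecture.

Finally, a simple example shows that $\delta$ cannot be taken to be $0$. The linear overhead of \cite{PT,PPT} is possible only for $\alpha=\Omega(k)$.

\begin{proposition}\label{prop:linear}
For vertex faults, and for edge faults in multigraphs, $c^*(\alpha,k)\ge1+1/\lceil5\alpha\rceil-2/k$.
\end{proposition}

\subsection{Technical Overview}

\paragraph{Separated Collections.}
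The greedy algorithm of \cite{PT} adds a path if some fault set puts its ends far apart in the union of the \emph{earlier} paths. We add paths in random batches instead. By the sampling argument of Clarkson \cite{Cla}, it then suffices to bound collections in which each path is separated in this way from \emph{all} the others. This is a symmetric version of the blocking sets of \cite{BP,PT}, and it lets us use any part of the collection to build clusters for the rest.

\paragraph{Doubling Under Faults.}
As in \cite{CL}, we repeatedly square the size of clusters while slightly more than doubling their radius. The construction of \cite{CL} joins vertices to centers by shortest paths, and protecting paths of length $r$ can cost a factor $f^{\Theta(r)}$. We never protect such paths. We keep one subgraph that avoids the fault sets of all paths still under consideration, and we join its clusters by short subpaths, called \emph{jumps}, whose ends are far apart. Only the jumps have to survive a random sampling of the graph. A typical jump has length $O(r/\alpha)$, so it costs a factor $f^{O(r/\alpha)}$ and inflates the radius by a factor $1+O(1/\alpha)$. There are $O(\log k)$ doublings, which leads to the exponent $k^{O(1/\alpha)}$.

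\paragraph{The Lower Bound.}
We first build a system of paths, of average degree $\Delta$, in which every detour is much longer than the path it replaces and also much longer than $\log_\Delta n$. The paths are random straight lines in a recursively defined graph where turning wastes time. Following \cite{BGPV}, we then attach trees in which a few faults select one leaf. This gives a two-terminal gadget, and placing gadgets in series turns additive error into multiplicative error. One such step forces a stretch below $2$. We amplify it by using chains of smaller gadgets as the access routes of a larger one.

\subsection{Organization of the Paper}
Section~\ref{sec:tools} develops the clustering tools, and Section~\ref{sec:analysis} uses them to bound separated collections. Section~\ref{sec:alg} gives the algorithm. Section~\ref{sec:lower} proves the lower bounds and can be read independently.

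\subsection{Notations}
Logarithms are in base $2$, $f\ge1$, and $|P|$ is the number of edges of a path $P$. An \emph{element} is a vertex in the VFT model and an edge in the EFT model. An edge or a path \emph{avoids} $F$ if it contains no element of $F$. We identify an edge set with the spanning subgraph it forms. To \emph{sample the elements} is to keep each one independently with probability $p=1/(2f)$, as in \cite{DK}. A set of at most $f$ elements is missed entirely with probability at least $1/2$.

\section{Clustering in Separated Path Collections}\label{sec:tools}

\begin{definition}[Separated collection]
Let $P_1,P_2,\dots$ be paths in an $n$-vertex multigraph, and let $F_i$ be a set of at most $f$ elements avoided by $P_i$. Let $H_i$ consist of the edges that avoid $F_i$ and lie on some $P_{i'}$ with $i'\ne i$. The collection is \emph{$(f,\alpha,\beta)$-separated} if the ends of each $P_i$ are at distance more than $\alpha|P_i|+\beta$ in $H_i$.
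\end{definition}

\paragraph{Parameters.}
We make no attempt to optimize constants. Fix an even integer $\lambda$ with $256\le\lambda\le k$, and a power $g\ge256$ of $4$. For a \emph{level} $j\ge0$ put
\[
D_j=g^j,\qquad \alpha_j=(j+1)\lambda,\qquad \beta_j=\lambda D_j .
\]
Put also
\begin{gather*}
B=2g^{105},\qquad \kappa=kg^{110},\qquad q=100f\kappa,\\
Y=\bigl\lceil q^{2^{16}g}\,n^{\lambda/(4Bk)}\bigr\rceil,\qquad x=\lceil Y^{4B/\lambda}\rceil,\qquad M=qxn .
\end{gather*}
Let $J$ be the least level with $Y^{D_J}>M$, and let $d=D_J$. We have $\lambda\log M/\log Y\le\lambda+(\lambda+4B)+4Bk\le10Bk$. Hence $\beta_J\le10gBk$, and
\begin{equation}\label{eq:par}
\lambda d=\beta_J\le\kappa,\qquad J\le110+\log_gk,\qquad M\le2q^{1+g^{109}/\lambda}\,n^{1+1/k}.
\end{equation}

\begin{theorem}\label{thm:comb}
An $(f,\alpha_J,\beta_J)$-separated collection of paths of length at most $d$ has fewer than $M$ paths.
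\end{theorem}

Subcollections of a separated collection are separated. So until the end of Section~\ref{sec:analysis} we assume, for contradiction, that $P_1,\dots,P_M$ is such a collection. Let $\rho_i=\min\{\dist_{H_i},\kappa^2\}$, a finite metric. For a subpath $Q$ of $P_i$, let $\rho_i(Q)$ be the $\rho_i$-distance between its ends. As $\alpha_Jd+\beta_J<\kappa^2$, we have $\rho_i(P_i)>\alpha_J|P_i|+\beta_J$.

\subsection{Covers and Rich Vertices}
Put $Z_0=M/Y^{2B}$, and $Z_j=M/Y^{D_j}$ for $j\ge1$.

\begin{definition}[Covers]
A \emph{$j$-cover} is an edge set $\Gamma$ together with at most $Z_j$ vertices, called centers. It \emph{serves} a pair $(i,v)$, where $v\in V(P_i)$, if $\Gamma\subseteq H_i$ and $v$ is within distance $\beta_j$ of a center in $\Gamma$.
\end{definition}

For each $j\le J$, build a list of $j$-covers greedily. As long as some $j$-cover serves at least $Mq^{-14D_j}$ pairs that no cover on the list serves, append it. There are at most $qM$ pairs, so the list has length at most $q^{15D_j}$. A vertex $v$ of $P_i$ is \emph{$j$-rich} (for $i$) if a cover on the list serves $(i,v)$. Since $Z_J<1$, no vertex is $J$-rich.

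\subsection{The Doubling Lemma}
Fix a set $I$ of indices and a \emph{root} $u_i\in V(P_i)$ for each $i\in I$. The next definition asks for large clusters inside every heavy subset of $I$. This is what allows us to discard most indices when sampling.

\begin{definition}[Systems]
An \emph{$(a,N,Z)$-system} is an edge set $\Gamma$ with weights $w:I\to[0,1]$ such that:
\begin{enumerate}
\item $\Gamma\subseteq H_i$ whenever $w(i)>0$.
\item Every subset $U$ of the support of $w$ with $w(U)\ge Z$ carries a simple graph, called a \emph{link graph}, with maximum degree at most $N$ and at least $Nw(U)/16$ edges, such that $\dist_\Gamma(u_i,u_{i'})\le a$ for each edge $ii'$.
\end{enumerate}
The \emph{weight} of the system is $w(I)$.
\end{definition}

\begin{lemma}[Doubling lemma]\label{lem:double}
Let $\ell\ge15D_j$ be an integer and let $a'=2(a+\ell+\beta_j)$. Suppose that for each $i\in I$, the path $P_i$ has a subpath $T_i$ of length at most $\ell$ from $u_i$ to a $j$-rich vertex $y_i$, with $\rho_i(u_i,y_i)>2a'$. If there is an $(a,N,Z)$-system of weight $W$ with $Wq^{-3\ell}\ge Z$, then there is an $(a',2N^2,4Z_j)$-system of weight at least $Wq^{-3\ell}$.
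\end{lemma}

\begin{proof}
Let $(\Gamma,w)$ be the given system. Some $j$-cover on the list, with edge set $\Gamma_0$, serves $(i,y_i)$ for a subset of the support of weight at least $Wq^{-\ell}$. Sample the elements. Retain an index $i$ of this subset if all elements of $T_i$ are kept and no element of $F_i$ is kept. This has probability at least $p^{\ell+1}/2\ge32q^{-2\ell}$. Hence there is a set $U$ with $w(U)\ge32Wq^{-3\ell}$ such that
\begin{equation}\label{eq:compat}
\Gamma\cup\Gamma_0\cup T_{i'}\subseteq H_i\qquad\text{for all distinct }i,i'\in U.
\end{equation}
Take a link graph on $U$, and a partition $U=U_1\cup U_2$ that cuts at least half of its edges. Let $\Gamma'=\Gamma\cup\Gamma_0\cup\bigcup_{i\in U_2}T_i$. For $i\in U_1$ let $w'(i)$ be the number of its neighbors in $U_2$, divided by $N$. Put $w'=0$ elsewhere. Then $w'(I)\ge w(U)/32$, and condition~1 follows from \eqref{eq:compat}.

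For condition~2, let $U'$ be a subset of the support with $W':=w'(U')\ge4Z_j$. Assign to each $i\in U_2$ a center within distance $\beta_j$ of $y_i$ in $\Gamma_0$. Group the $NW'$ links between $U'$ and $U_2$ by the center of their end in $U_2$. Cut each group into bundles of exactly $2N$ links. At most $2NZ_j\le NW'/2$ links are left over.

Consider the tuples $(i_1,i_2,i_3,i_4)$ in which $i_1i_2$ and $i_4i_3$ lie in one bundle and $i_2,i_3\in U_2$ are distinct. Each bundled link has between $N$ and $2N$ partners. So there are at least $N^2W'/2$ tuples, and each $i_1$ starts at most $2N^2$ of them. A tuple gives a walk in $\Gamma'$,
\[
u_{i_1}\to u_{i_2}\to y_{i_2}\to\text{center}\to y_{i_3}\to u_{i_3}\to u_{i_4},
\]
of length at most $a'$. Call its pieces $T_{i_2},T_{i_3}$ its \emph{jumps}. The other four pieces lie in $\Gamma\cup\Gamma_0$.

If one or two such walks form a closed walk, then no index $i$ supplies exactly one of its jumps. Otherwise, by \eqref{eq:compat}, deleting that jump would leave a $u_i$--$y_i$ walk in $H_i$ of length at most $2a'$. Therefore $i_1\ne i_4$, and the pair $(i_1,i_4)$ determines the set $\{i_2,i_3\}$. The pairs $\{i_1,i_4\}$ thus form a simple graph on $U'$ with at least $N^2W'/8=2N^2W'/16$ edges and maximum degree at most $2N^2$.
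\end{proof}

\section{Analysis of Separated Collections}\label{sec:analysis}

Call an index $i$ \emph{$j$-good} if every subpath $Q$ of $P_i$ with at most one $j$-rich vertex satisfies $\rho_i(Q)\le\alpha_j|Q|+\beta_j$.

\begin{proposition}\label{prop:good}
For each $j\le J$, at most $M/(2J+2)$ indices are good at every level below $j$ but are not $j$-good.
\end{proposition}

We prove this by contradiction. Let $I$ be the set of these indices, and suppose that $|I|>M/(2J+2)$. We will find a $j$-cover that serves at least $Mq^{-14D_j}$ pairs that are not $j$-rich. Such a cover could have been appended to the list.

\subsection{Level Zero}
Let $j=0$. For each $i\in I$, the path $P_i$ has an edge $e_i$ with $\rho_i(e_i)>\lambda$ and with an endpoint $u_i$ that is not $0$-rich. This edge lies on no other path, so the edges $e_i$ are distinct.

Sample the elements. Say that $e_i$ survives if its elements are kept and no element of $F_i$ is kept. As in \cite{BP}, the surviving edges form a graph of girth greater than $\lambda+1$, since the rest of a cycle through $e_i$ would lie in $H_i$.

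Let $m'$ be the number of surviving edges. Let $n'$ be the number of kept vertices, or $n$ in the EFT model. If an edge has $r\in\{1,2\}$ elements, then $\mathbb E m'\ge p^r|I|/2$ and $\mathbb E n'=p^{r-1}n$. So some outcome has
\[
m'\ \ge\ \frac{p^2|I|}4+\frac{p|I|}{4n}\,n'\ \ge\ \frac{p^2|I|}4+6xn' .
\]
Repeatedly delete vertices of degree at most $x$. Let each remaining vertex choose $x+1$ of its remaining edges, and let $\Gamma$ be the set of chosen edges. At least $m'-3xn'\ge Mq^{-14}$ remaining edges $e_i$ are not chosen, and $\Gamma\subseteq H_i$ for each of them.

By the girth bound, the $\Gamma$-ball of radius $\lambda/2$ around a remaining vertex has at least $x^{\lambda/2}\ge Y^{2B}$ vertices. Take as centers a maximal set of remaining vertices at pairwise $\Gamma$-distance more than $\lambda$. There are at most $n/Y^{2B}\le Z_0$ of them. This $0$-cover serves $(i,u_i)$ for each unchosen remaining edge $e_i$, as required.

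\subsection{Finding Jumps at Every Scale}
Now let $j\ge1$, and write $D_j=4^S$. For a \emph{scale} $s\in\{4,\dots,S\}$ put $\ell_s=4^s$. Let $j_s$ be the largest level with $256D_{j_s}\le\ell_s$. Then $j_4=0$ and $j_s<j$.

\begin{claim}\label{clm:jumps}
After shrinking $I$ by a factor of at most $2^S$, there are numbers $\mu_s\ge1$ with $\mu_4=\mu_S=1$ and $\sum_s1/\mu_s\le2\log_4g$ such that the following holds for all $i\in I$. The path $P_i$ has a vertex $u_i$ that is $0$-rich but not $j$-rich. For each scale $s$, it has a $j_s$-rich vertex $y_{i,s}$, at most $\ell_s$ steps from $u_i$ along $P_i$, with $\rho_i(u_i,y_{i,s})\ge\lambda\mu_s\ell_s/8$.
\end{claim}

\begin{proof}
Fix $i$, and define the excess of a subpath by $\ex(Q)=\rho_i(Q)-\alpha_{j-1}|Q|$. If $Q$ is cut into pieces, their excesses sum to at least $\ex(Q)$. As $i$ is not $j$-good, some $Q$ with at most one $j$-rich vertex has $\ex(Q)>\lambda(|Q|+D_j)$. Cutting it into $\lceil|Q|/D_j\rceil$ pieces gives a subpath $Q_S$ with $|Q_S|\le\ell_S$ and $\ex(Q_S)\ge\lambda\ell_S$.

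We construct $Q_S\supseteq\dots\supseteq Q_4$, and label each scale \emph{short} or \emph{long}, so that
\[
|Q_s|\le\ell_s,\qquad \ex(Q_s)\ge2^{b_s}\lambda\ell_s,
\]
where $b_s$ is the number of short scales above $s$. Since $i$ is $j_s$-good, a subpath with at most one $j_s$-rich vertex has excess at most $\beta_{j_s}\le\lambda\ell_s/256$. So $Q_s$ has at least two $j_s$-rich vertices. As in \cite{BLP}, consider the part $Q'_s$ between the first and the last of them. It has $\ex(Q'_s)\ge2^{b_s}\lambda\ell_s/2$.
\begin{itemize}
\item If $|Q'_s|\le\ell_s/4$, the scale is short. Put $Q_{s-1}=Q'_s$ and $\mu_s=2^{b_s}$.
\item Otherwise the scale is long, and $\rho_i(Q'_s)\ge\alpha_{j-1}\ell_s/4=j\lambda\ell_s/4$. Cut $Q_s$ into four pieces of length at most $\ell_s/4$, let $Q_{s-1}$ be one of largest excess, and put $\mu_s=j$.
\end{itemize}
In both cases the invariant is preserved and $\rho_i(Q'_s)\ge\lambda\mu_s\ell_s/4$. Let $u_i$ be an end of $Q'_4$ that is not $j$-rich. Let $y_{i,s}$ be the end of $Q'_s$ that is farther from $u_i$ in $\rho_i$. Both vertices lie on $Q_s$, and the triangle inequality gives the distance bound.

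Finally, lower $\mu_4$ and $\mu_S$ to $1$. Then $\sum_s1/\mu_s\le2+2+S/j\le2\log_4g$. The sequence $\mu$ depends only on the labels, so we keep the indices with the most common labeling.
\end{proof}

We smooth the sequence by setting
\[
\omega_s=\max_{s'}\,2^{-|s-s'|}/\mu_{s'},\qquad R_s=\lambda\ell_s/\omega_s .
\]
Then $\omega_s\le1$, $\omega_4=\omega_S=1$ and $\sum_s\omega_s\le6\log_4g$. Moreover,
\begin{equation}\label{eq:R}
2\le R_{s+1}/R_s\le8,\qquad \rho_i(u_i,y_{i,s})\ge R_s/8,\qquad \ell_s+\beta_{j_s}\le\omega_sR_s/128 .
\end{equation}

\subsection{Growing the Clusters}

\paragraph{The Initial System.}
We still have $|I|\ge Mq^{-2}$. So one $0$-cover serves $(i,u_i)$ for at least $Mq^{-17}$ indices of $I$. Give these indices weight $1$, and let $N=Y^B$. Given a set $U$ of at least $2NZ_0$ of them, group it by center and cut each group into cliques of size $N+1$. At most half of $U$ is left over. Hence we have a $(2\lambda,Y^B,2M/Y^B)$-system.

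\paragraph{The Schedule.}
For $s=4,\dots,S$ in turn, apply Lemma~\ref{lem:double} with level $j_s$, length $\ell_s$ and the vertices $y_{i,s}$, repeatedly while the current radius satisfies $a\le R_s/128$. By \eqref{eq:R}, each application has $a'\le R_s/32$, so the distance hypothesis of the lemma holds.

Initially $a=R_4/128$, so there is a doubling at scale $4$. On entering any scale $s$ we have $a>R_s/1024$, so there are at most three doublings per scale. After a doubling at scale $s$ we have $a\le R_{s+2}/128$. So the next doubling occurs at scale at most $s+2$, and the last one occurs at scale at least $S-1$.

We check the weight hypothesis. The weight guaranteed after a doubling at scale $s$ is at least
\[
Mq^{-17-9(\ell_4+\dots+\ell_s)}\ge Mq^{-13\ell_s}.
\]
Since $D_{j_s}>\ell_s/(256g)$, the threshold $Z$ after this doubling is at most $4M/Y^{D_{j_s}}\le4Mq^{-256\ell_s}$. This is less than $Mq^{-13\ell_{s+2}}=Mq^{-208\ell_s}$, so the next doubling is permitted. The initial threshold satisfies the same bound with $s=4$. For the same reason, the final system has weight $W\ge Mq^{-13D_j}$, which exceeds its threshold.

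\paragraph{The Number of Doublings.}
A doubling at scale $s$ multiplies $a$ by at most $2(1+8\omega_s)$. If there are $T$ doublings in all, the final radius satisfies
\[
\lambda D_j/128<a\le2\lambda\cdot2^T\exp\Bigl(24\sum_s\omega_s\Bigr)\le2\lambda\cdot2^Tg^{104}.
\]
Hence $2^T\ge D_j/g^{105}$. The final system therefore has $N\ge Y^{B2^T}\ge Y^{2D_j}$, and $a\le R_S/32\le\beta_j$.

\paragraph{The Cover.}
Take a link graph on the whole support. From $NW/16\le M^2/2$ we get $N\le8Mq^{13D_j}$. Therefore
\[
\lceil M/N\rceil\le9Mq^{13D_j}/N\le Z_j .
\]
Draw $\lceil M/N\rceil$ independent uniform indices from $\{1,\dots,M\}$. An index of degree $r\le N$ has a drawn neighbor with probability at least $1-e^{-r/N}\ge r/(2N)$. So in some outcome at least $W/16\ge Mq^{-14D_j}$ indices have a drawn neighbor. Use the edge set of the system, and take as centers the roots of the drawn indices in the support. This $j$-cover serves $(i,u_i)$ for each index $i$ with a drawn neighbor, and none of these roots is $j$-rich. Proposition~\ref{prop:good} follows.

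\begin{proof}[Proof of Theorem~\ref{thm:comb}]
By Proposition~\ref{prop:good}, at least $M/2$ indices are $J$-good. No vertex is $J$-rich, so such an index has $\rho_i(P_i)\le\alpha_J|P_i|+\beta_J$. This contradicts separation.
\end{proof}

\section{A Polynomial Time Construction}\label{sec:alg}

We use the parameters of Section~\ref{sec:tools} with $f\kappa^2$ in place of $f$, so that $q=100f\kappa^3$. Keep at most $f+1$ copies of each parallel edge, which changes no distance under $f$ faults. If $G$ now has at most $M$ edges, output it. Otherwise $M\le|E(G)|\le M^{O(1)}$.

\paragraph{Phase 1: Demands.}
Repeat the following $\Theta((2f)^{d+1}f\log M)$ times. Sample the elements with $p=1/(2f)$. For each pair at distance at most $d$ in the kept subgraph, record one shortest path of that subgraph as a \emph{demand}.

Suppose $\dist_{G-F}(u,v)\le d$ and $|F|\le f$. One repetition keeps a fixed shortest $u$--$v$ path of $G-F$ and misses $F$ with probability at least $p^{d+1}/2$. By a union bound, with high probability every such triple $(u,v,F)$ has a demand that is a shortest $u$--$v$ path in $G-F$.

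The minimality of $J$ and $Y\ge q^g$ give $q^d\le M$. Thus $(2f)^{d+1}\le M^2$, and there are only $M^{O(1)}$ demands.

\paragraph{Certification.}
We test a demand $P$ against an edge set $H'$ by the method of \cite{DR}. Let $r=\alpha_J|P|+\beta_J\le\kappa^2$, and start with $F'=\emptyset$. Repeat $f+1$ times: find a path of length at most $r$ between the ends of $P$ in $H'-F'$, and add its elements outside $P$ to $F'$.

If all searches succeed, $H'$ \emph{certifies} $P$. Any set of at most $f$ elements avoided by $P$ is then avoided by one of the paths found. If a search fails, then $P$ avoids $F'$, $|F'|\le f\kappa^2$, and the ends of $P$ are at distance more than $r$ in $H'-F'$.

\paragraph{Phase 2: Random Batches.}
Initially $H$ is empty and all demands are active. In each round, draw $t=\lceil M^{1+1/k}\rceil$ independent uniform active demands and add them to $H$. Deactivate every demand that is certified by their union. Stop when no demand is active.

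\begin{claim}
With high probability there are $O(k)$ rounds.
\end{claim}

\begin{proof}
Draw $t+1$ active demands and test each against the union of the other $t$. Those that fail form an $(f\kappa^2,\alpha_J,\beta_J)$-separated collection. By Theorem~\ref{thm:comb} there are fewer than $M$ of them. By symmetry, the last one fails with probability at most $M/(t+1)\le M^{-1/k}$. So each round multiplies the expected number of active demands by at most $M^{-1/k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Cut a shortest path of $G-F$ into pieces of length $d$ and a remainder. Each piece is matched by a certified demand, and $\beta_J=\lambda d$. Hence $H$ is an $f$-FT $((J+2)\lambda,\beta_J)$-spanner. It has $O(kdM^{1+1/k})$ edges.

Run the construction with $3k$ in place of $k$. By \eqref{eq:par}, the stretch is at most $(\lambda(112+\log_g3k),\,3kg^{110})$, and the size is
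\[
O(k\kappa)\cdot q^{(1+g^{109}/\lambda)(1+1/(3k))}\cdot n^{1+1/k}.
\]
Let $C_1$ be a large constant. If $\alpha\ge C_1\log k$, take $g=256$, and let $\lambda$ be the largest even integer for which the multiplicative stretch is at most $\alpha$. The exponent of $q$ is then $1+O(\log k/\alpha)\le k^{O(1/\alpha)}$.

Otherwise take $\lambda=256$, and let $g$ be the least power of $4$ that is at least $\max\{256,(3k)^{512/\alpha}\}$. The multiplicative stretch is at most $256\cdot112+\alpha/2\le\alpha$. Since $k^{1/\alpha}\ge2^{1/C_1}$, both $g$ and the exponent of $q$ are $k^{O(1/\alpha)}$. In both cases $q=fk^{O(1)}$, and the theorem follows.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The notation of this section is independent of the previous ones. Hidden constants in graph sizes may depend on $\alpha$, $\beta$ and $k$. We start with the simple bound, which shows how faults turn additive error into multiplicative error.

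\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Let $g=\lceil5\alpha\rceil$. By the standard deletion method there is a bipartite graph on $N+N$ vertices with $\Omega(N^{1+1/g})$ edges and girth greater than $g+1$. Replace each vertex by a cloud of $N$ copies, and each edge by a complete bipartite graph. Give each cloud a port adjacent to all its vertices. Join a source to the left ports and a sink to the right ports.

Suppose a subgraph omits an edge $uv$ between two clouds. Fail the other vertices of these two clouds, and the ports of all other clouds. The source--sink distance is then $5$ in the full graph and at least $g+5$ in the subgraph. Now place $\beta+1$ such gadgets in series. For a suitable $f=O(N)$, an $f$-VFT $(\alpha,\beta)$-spanner must keep all $\Omega(N^{3+1/g})$ cloud edges of some gadget. As $n=O(N^2)$, the bound follows.

For edge faults, replace each edge by $N$ parallel edges instead, and join the source and sink directly to the two sides. Failing all but one edge at the source, at the sink and in one parallel class gives the same conclusion. Now $n,f=O(N)$, and $\Omega(N^{2+1/g})$ edges are required.
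\end{proof}

\subsection{The Host Graphs}
Let $k$ be sufficiently large, let $\Lambda=\lceil\log k\rceil$, and let $A$ be an integer with $2\le A\le\Lambda$. Put
\begin{gather*}
D=\lceil20A\log\Lambda\rceil,\qquad b=2^{D-1},\qquad s=D\Lambda^2,\qquad N=(D-1)\Lambda^2,\\
R=2s\le\Lambda^4,\qquad \theta=N/s=1-1/D,\qquad \eta=\Lambda^{-2}.
\end{gather*}
Note that $b^s=2^{DN}$. This subsection and the next prove the following.

\begin{proposition}\label{prop:paths}
Let $5\le L\le\Lambda$ and $m=R^{L-1}$. For every sufficiently large power of two $\Delta$, there is a simple graph on $n\le\Delta^{R^2\theta^Lm}$ vertices that is a union of at least $n\Delta/2$ edge-disjoint paths of length $m$, such that:
\begin{enumerate}
\item Each vertex is an end of $O(\Delta)$ paths.
\item Deleting the edges of any one path leaves its ends at distance more than $Am$.
\end{enumerate}
\end{proposition}

\paragraph{One Level.}
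Let $X$ be a simple $2^D$-regular graph, and label the edges at each vertex by the $D$-bit strings. In the tensor power $X^{\otimes N}$, where a step moves every coordinate, label the edges at a vertex by concatenation. Read these labels as $s$ digits in base $b$.

Replace each vertex of $X^{\otimes N}$ by the $b$-ary tree of depth $s$ formed by the prefixes of its labels. Identify the two leaves that represent the same edge. The vertices of $\Psi(X)$ are the ordered pairs of nodes of this graph whose depths sum to $s$. Two pairs are adjacent if they are adjacent in both components. In each step, one component descends and the other ascends, as in the graphs of Diestel and Leader \cite{DL}.

The graph $\Psi(X)$ is simple and again $2b=2^D$-regular. It has $sb^s|X|^{2N}$ vertices. Map each node to the root of its tree, choosing one of the two roots for a leaf. This gives a \emph{projection} $\Psi(X)\to X^{2N}$. Its fibers have size at most $(s+1)b^s$, and no coordinate of it increases distances.

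Let $X_L$ be the complete graph on $2^D+1$ vertices, and let $X_j=\Psi(X_{j+1})$ for $j<L$.

\paragraph{Lines.}
A \emph{line} in $X_L$ is a two-sided stationary simple random walk. For a line in $X_j$, take $2N$ independent lines in $X_{j+1}$ and view them as two walks in $X_{j+1}^{\otimes N}$. Expand each of their steps into $R$ steps, from a root through a leaf to the next root. Delay the second walk by $s$ steps, and shift both by a common uniform \emph{phase} in $\{0,\dots,R-1\}$. By induction, a line is stationary, and each of its steps is a uniformly random directed edge.

Over a bounded number of scales, a line spreads out almost as fast as the degree permits. We write $\mathsf H$ for Shannon entropy.

\begin{lemma}\label{lem:entropy}
If $(\omega_t)$ is a line in $X_j$, $j\le L-5$ and $1\le t\le R^5$, then $\mathsf H(\omega_t\mid\omega_0)\ge(D-20)t$.
\end{lemma}

\begin{proof}
Let $K_j(t)=Dt-\mathsf H(\omega_1,\dots,\omega_t\mid\omega_0)$. This is the relative entropy of a $t$-step segment with respect to the stationary simple random walk. We have $K_L=0$ and $K_j(1)=0$. By stationarity, $K_j(t)/t$ is nondecreasing in $t$.

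Compare a line in $X_j$ with the process built in the same way from $2N$ simple random walks. In that process every step after the first is uniform over $b$ options. So each of its segments is exactly $2^{t-1}$ times as likely as under the simple random walk. If $t\le(t'-1)R$, then for a given phase a segment depends on only $t'$ consecutive edges of each underlying line. The data processing inequality gives
\[
K_j(t)\le t-1+2N\,K_{j+1}(t').
\]
For $t=2$ we can say more. Two edges of an underlying line are involved only if a component is at a root at the middle time, which has probability $1/s$. Then only the first digits of two labels are seen, so only one underlying line contributes two edges. Thus $K_j(2)\le1+K_{j+1}(2)/s$, and $K_j(2)\le2$ for all $j$.

Put $t_0=2$ and $t_{i+1}=(t_i-1)R$. For $i\ge1$ we have $R^i/2\le t_i\le R^i$, and induction gives $K_j(t_i)\le(i+2)R^i$. Taking $i=6$ shows that $K_j(t)\le16t$ for $t\le R^5$.

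Next, let $2^{a_j(t)}$ be the largest number of possible segments with given ends and a given length at most $t$. Then $a_j(1)=0$. Given the ends, one bit specifies the initial direction, and one more specifies the last tree if the segment ends at a leaf. This determines the first tree, the last tree and the number of changes of tree for each component. The sequences of trees then determine the segment. Hence $a_j(R^i)\le2+2Na_{j+1}(R^{i-1})$, so $a_j(R^i)\le4R^{i-1}$ for $i\le5$. It follows that $a_j(t)\le4t$, and $\mathsf H(\omega_t\mid\omega_0)\ge Dt-16t-4t$.
\end{proof}

Let $\mathcal G_X^z(u,v)$ be the sum of $z^{|W|}$ over all walks $W$ from $u$ to $v$ in $X$. We use two elementary inequalities, where $*$ denotes the matrix product:
\begin{equation}\label{eq:green}
(\mathcal G_X^z)^{*r}\le(2/\eta)^r\,\mathcal G_X^{(1+\eta)z},\qquad \mathcal G_X^z(u,v)^\theta\le\mathcal G_X^{z^\theta}(u,v).
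\end{equation}
The first holds since $\binom{t+r-1}{r-1}\le(1+\eta)^t(1+1/\eta)^r$. The second is the subadditivity of $y\mapsto y^\theta$. The next lemma says that one step of progress in one coordinate of $X$ costs $1/\theta$ steps in $\Psi(X)$, even after summing over all walks.

\begin{lemma}\label{lem:green}
Suppose that $y=zb$ lies in $[\Lambda^{-3},2\Lambda^{-3}]$, and let $\tilde z=((1+\eta)z)^{1/\theta}$. If $u,v\in\Psi(X)$ have projections $(u_i)$ and $(v_i)$, then
\[
\mathcal G^z_{\Psi(X)}(u,v)\le2^{R^2}\prod_{i=1}^{2N}\mathcal G_X^{\tilde z}(u_i,v_i).
\]
\end{lemma}

\begin{proof}
Call a vertex of $\Psi(X)$ a \emph{boundary} vertex if it consists of a root and a leaf. Assume first that $u$ and $v$ are boundary vertices. Put $h_i=\mathcal G_X^{\tilde z}(\cdot,v_i)$. For an edge $e=xx'$ of $X$ put $h_i(e)=h_i(x)+h_i(x')$. Then
\[
\sum_{e\ni x}h_i(e)\le Qh_i(x),\qquad\text{where }Q=2^D+1/\tilde z\le(1+4y)/\tilde z .
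\]
A boundary vertex specifies $N$ vertices and $N$ edges of $X$. Let $\Phi$ be the product of their $2N$ values under the corresponding $h_i$.

An \emph{excursion} is a walk between consecutive visits to the boundary. We claim that the sum of $z^{|W|}\Phi(\text{end of }W)$ over the excursions $W$ from a given start is at most $\Phi(\text{start})/2$. Fix the tree that the leaf component enters, and a sequence of depths of length $t$. There are exactly $b^t$ such excursions, so their total weight is $y^t$. There are two cases.

\emph{The leaf component reaches a root.} The other component then ends at a uniform leaf of its tree. The generating function for first passage of a $\pm1$ walk to height $s$ is at most $(y(1+2y^2))^s$. The products of the $h_i$ at the two possible roots sum to at most their product at the initial leaf. So this case contributes at most $\Phi(\text{start})$ times
\[
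(y(1+2y^2))^s\,b^{-s}Q^N\le\Bigl(\frac{(1+2y^2)(1+4y)}{1+\eta}\Bigr)^s\le\frac14 .
\]

\emph{The leaf component returns to a leaf.} Say that this takes $2t$ steps, and that it climbs $r\le t$ levels. The root component returns to its root. The last $r$ digits of the leaf become uniform, which affects only the last $r$ coordinates. Since $z^{1/(D-1)}\ge1/4$, we have $Q/b\le8/y$. There are two choices of tree and at most $4^t$ depth sequences. So this case contributes at most $\Phi(\text{start})$ times $2\sum_{t\ge1}4^ty^{2t}(8/y)^t\le1/4$.

Summing over sequences of excursions gives $\mathcal G^z_{\Psi(X)}(u,v)\Phi(v)\le2\Phi(u)$. Here $\Phi(v)\ge1$ and $\Phi(u)\le(1+1/\tilde z)^N\prod_ih_i(u_i)$.

General vertices $u,v$ can be moved to the boundary in at most $s$ steps each, within their trees. Each projected coordinate moves by at most one step. This costs a factor of at most $z^{-2s}\tilde z^{-4N}$. All these factors together are at most $2^{30sD}\le2^{R^2}$.
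\end{proof}

\subsection{Random Paths in the Host}
Let $\Delta=2^\nu$, $\Omega=X_0^{\otimes\nu}$ and $n=|\Omega|$. Here $\nu\to\infty$ while all other parameters are fixed. Since $\log|X_0|\le R(2N)^L=R^2\theta^Lm$, the number of vertices is as claimed.

Iterating the projection gives maps $\pi_j:\Omega\to X_j^{\nu_j}$, where $\nu_j=\nu(2N)^j$. Their fibers have size at most $2^{R\nu_j}$. Let $\mathcal G_j^z(u,v)$ be the product of $\mathcal G_{X_j}^z$ over the coordinates of $\pi_j(u)$ and $\pi_j(v)$. Put $\zeta=\Lambda^{-3}/b$.

The \emph{level} of a length $\ell\in[1,m]$ is the least $j\ge0$ with $\ell<R^{j+5}$. It is at most $L-5$. For such $\ell$ and $j$ put $t=\lfloor\ell/R^j\rfloor$. Note that $t\ge R^4$ if $j\ge1$.

\begin{claim}\label{clm:typical}
The law of $m$ steps of $\nu$ independent lines in $X_0$ dominates a measure $\mu$ of mass $1-o(1)$ with the following property. For any two times $\ell$ apart and any $u,v\in\Omega$, the $\mu$-measure of being at $u$ and $v$ at these times is at most
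\[
n^{-1}\min\Bigl\{2^{-(D-22)t\nu_j},\ (2^{22}\Lambda^3)^{t\nu_j}\,\mathcal G_j^\zeta(u,v)\Bigr\}.
\]
\end{claim}

\begin{proof}
The walk is built from $\nu_j$ independent lines in $X_j$ and from phases independent of them. A time in one level determines a time in the next, by adding the shift, dividing by $R$ and rounding down. Let $\mathbf x$ list the positions of the $\nu_j$ lines at the times determined in this way by the first time. Let $\mathbf x'$ list their positions $t$ steps later. Each coordinate of $\pi_j(u)$ and $\pi_j(v)$ is within distance $j+3\le\Lambda$ of the corresponding coordinate of $\mathbf x$ and $\mathbf x'$. For $j=0$ they coincide.

The tuple $\mathbf x$ is uniform. By Lemma~\ref{lem:entropy} and the law of large numbers, with probability $1-o(1)$ the pair that occurs has $\Pr[\mathbf x'\mid\mathbf x]\le2^{-(D-21)t\nu_j}$. Let $\mu$ be the law restricted to the event that this holds for all pairs of times.

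For $j=0$ the first bound is immediate. For $j\ge1$, given $u$ and $v$ there are at most $2^{2\Lambda(D+1)\nu_j}$ choices of $(\mathbf x,\mathbf x')$, and $\Pr[\mathbf x]\le2^{R\nu_j}/n$. These two factors multiply to at most $2^{t\nu_j}/n$, which gives the first bound.

If the measure is nonzero, then corresponding coordinates of $\pi_j(u)$ and $\pi_j(v)$ are at distance at most $t+2\Lambda$, and at most $t$ if $j=0$. So $\mathcal G_j^\zeta(u,v)\ge(\zeta/2)^{t\nu_j}$, and the second bound follows from the first.
\end{proof}

Choose each walk $\sigma$ of length $m$ independently with probability $n\Delta\mu(\sigma)$, which is at most $\Delta2^{-D\nu}\le1$. Call the chosen walks \emph{tracks}. A \emph{run} is a segment of a track, traversed in either direction. A \emph{detour} is a concatenation of runs on distinct tracks, possibly empty. By Claim~\ref{clm:typical}, a run of length $\ell$ from $u$ to $v$ exists with probability at most
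\begin{equation}\label{eq:run}
2m\,(2^{23}\Lambda^3)^{t\nu_j}\,\mathcal G_j^\zeta(u,v).
\end{equation}

\begin{lemma}\label{lem:detour}
For $T\le Am$, let $p_j(u,v,T)$ be the probability that there is a detour of length $T$ from $u$ to $v$ whose runs all have level at most $j$. Then
\[
p_j(u,v,T)\le O(1)\cdot2^{\nu_j(\lambda_jT/R^j+E_j)}\,\mathcal G_j^{z_j}(u,v),
\]
where $z_j=(1+\eta)^{2j+1}\zeta$, $\lambda_j=5\log\Lambda+24+j/R$, $E_0=0$, and $E_j=R^2$ for $j\ge1$. The hidden constant does not depend on $\nu$.
\end{lemma}

\begin{proof}
We use the van den Berg--Kesten inequality \cite{BK}: the probability that increasing events hold with disjoint witnesses is at most the product of their probabilities. Pieces of a detour use disjoint sets of tracks, and there are $O(1)$ choices for their lengths.

For $j=0$ there are at most $T$ runs. Multiply their bounds \eqref{eq:run} and sum over the intermediate vertices. The first inequality of \eqref{eq:green} gives the claim.

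Let $j\ge1$ and $z'=(1+\eta)z_{j-1}$. The key observation is that a probability is at most its own $\theta$-th power. Apply Lemma~\ref{lem:green} to the bound for $p_{j-1}$, raise the result to the power $\theta$, and use the second inequality of \eqref{eq:green}. As $\theta\nu_{j-1}=\nu_j/R$, this gives
\begin{equation}\label{eq:piece}
p_{j-1}(u,v,T)\le O(1)\cdot2^{\nu_j(\lambda_{j-1}T/R^j+2R)}\,\mathcal G_j^{z'}(u,v).
\end{equation}
By \eqref{eq:run}, the right side also bounds the probability of a single run of level $j$ and length $T$.

Split a detour into its runs of level $j$ and the detours between them. There are $r\le1+2T/R^{j+4}$ pieces. Multiply their bounds \eqref{eq:piece} and sum over the intermediate vertices. Each intermediate vertex costs a factor $2^{R\nu_j}$ for the fiber of $\pi_j$. By \eqref{eq:green}, the sum over the projections is at most $(2/\eta)^{r\nu_j}\mathcal G_j^{z_j}(u,v)$. So the exponent is at most $\nu_j(\lambda_{j-1}T/R^j+4Rr)$, which is at most $\nu_j(\lambda_jT/R^j+E_j)$.
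\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
Call a track \emph{spoiled} if it has a segment of length $\ell\ge1$ whose ends are joined by a detour on other tracks, of length at most $A\ell$ and with all runs of length at most $\ell$.

Fix the position of the segment, and let $j$ and $t$ correspond to $\ell$. We have $T/R^j\le2At$ for $T\le A\ell$, and $E_j\le t$. The row sums of $\mathcal G^{z_j}_{X_j}$ are at most $2$, so $\sum_v\mathcal G_j^{z_j}(u,v)\le2^{2t\nu_j}$. By Claim~\ref{clm:typical} and Lemma~\ref{lem:detour}, the expected number of tracks spoiled at this position is at most
\[
O(n\Delta)\cdot2^{t\nu_j(-D+25+2A\lambda_j)}=o(n\Delta).
\]
Discard the spoiled tracks. Also discard each track that shares an end with more than $40\Delta$ others. By Markov's inequality, the second step discards at most $n\Delta/10$ tracks in expectation. So in some outcome at least $n\Delta/2$ tracks remain, and we take their union. Considering detours of length $0$ and $1$ shows that these tracks are simple paths and are edge-disjoint.

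Delete the edges of a track $P$. Among the shortest paths between its ends, take one that consists of the fewest runs. Suppose two of its runs lie on the same track $P'$, and take a closest such pair. The part between them is a detour on other tracks. If it is shorter than the segment of $P'$ with the same ends, then $P'$ is spoiled. Otherwise we can replace it by that segment and reduce the number of runs. Both are impossible, so the path is a detour. As $P$ is not spoiled, its length exceeds $Am$.
\end{proof}

\subsection{Amplifying the Stretch with Faults}

The complete graph with $f=\lfloor n/2\rfloor$ shows that $c^*(\alpha,k)\ge1/2$. So in proving Theorem~\ref{thm:lower} we may assume that $\alpha$ is an integer with $\alpha\le\log k/(\log\log k)^2$. Put
\[
A=10\alpha+15,\qquad L_0=\Bigl\lfloor\frac{\log k}{12\log\Lambda}\Bigr\rfloor\ge4\alpha,\qquad \gamma=R^3\theta^{L_0},\qquad m_i=R^{L_0+i-1}.
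\]
We will show that $c^*(\alpha,k)\ge1/(2\gamma)$, so we may also assume that $\gamma<1$.

\begin{lemma}\label{lem:gadget}
Let $0\le i\le4\alpha$, and let $\Delta$ be a sufficiently large power of two. There are an integer $\ell_i\le m_{i+1}$ and a simple graph $G_i$ on $n_i=O(\Delta^{\gamma m_i})$ vertices, with two terminals at distance at least $\ell_i/2$. There is also a random pair $(F,E)$, where $F$ is a set of $O(\Delta^\gamma)$ elements and $E$ is a set of edges, such that:
\begin{enumerate}
\item The terminals are at distance at most $\ell_i$ in $G_i-F$, and at least $(1+i/4)\ell_i$ in $G_i-F-E$.
\item Each edge belongs to $E$ with probability $O(1/(n_i\Delta))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_0$ be a single edge, with $\ell_0=1$ and $F=E=\emptyset$. For $i\ge1$, put $m=m_i$. Let $K$ be the graph of Proposition~\ref{prop:paths} with $L=L_0+i$. It has $n\le\Delta^{\gamma m/R}$ vertices.

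\emph{Construction.} Take the complete bipartite graph between $n_{i-1}$ \emph{copy nodes} and $2n$ \emph{hubs}, one left hub and one right hub for each vertex of $K$. This graph has a $\phi$-fold cover of girth greater than $A+2$ with $\phi\le(4nn_{i-1})^{2A}$. Indeed, by Erd\H{o}s and Sachs \cite{ES} there is a $4nn_{i-1}$-regular graph of that girth and size. Split it into $2$-factors, orient them, and use the resulting permutations as the matchings over the edges.

In the cover, replace each copy node by a copy of $K$. Replace each edge by a path of length $m$, called a \emph{connector}, from the hub to the corresponding vertex of the copy. To each hub attach its own \emph{chain} of $\lfloor Am/\ell_{i-1}\rfloor$ copies of $G_{i-1}$ in series. Put $r=\ell_{i-1}\lfloor Am/\ell_{i-1}\rfloor$, so that $(A-1)m\le r\le Am$. Make the free ends of the left chains the leaves of a balanced tree, all at depth $m$, and do the same on the right. The two roots are the terminals.

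The graph has $n_i=\Theta(\phi nn_{i-1})$ vertices. Both $n$ and $n_{i-1}$ are $O(\Delta^{\gamma m/R})$, so $n_i=O(\Delta^{\gamma m})$, and the trees have degree $O(\Delta^\gamma)$. Put $\ell_i=2r+5m\le Rm$. A path between the terminals crosses two trees, two chains and two connectors. So it has length at least $r+4m\ge\ell_i/2$.

\emph{Faults.} Choose a uniform copy of $K$ and a uniform path $P$ of its system. Let $h$ be the left hub attached to the first vertex of $P$, and $h'$ the right hub attached to the last. In each tree, consider the path from the root to the chain of the chosen hub. Fail all children that branch off this path, or the edges leading to them. In every gadget of the two chosen chains, draw a pair by induction and add it to $(F,E)$. Finally, add the edges of $P$ to $E$.

Then $|F|=O(\Delta^\gamma)$, and the route through $P$ has length at most $\ell_i$. A given path is chosen with probability $O(1/(\phi n_{i-1}n\Delta))$. A given hub is chosen with probability $O(1/(\phi n))$. This proves property~2.

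\emph{Stretch.} Let $\rho=1+(i-1)/4$. A simple path between the terminals in $G_i-F-E$ must cross both chosen chains, at total cost at least $2\rho r$. Its part from $h$ to $h'$ is of one of three kinds.
\begin{itemize}
\item It enters another chain. It must then cross that chain into a tree and return along a second chain, at cost at least $2\cdot r/2$.
\item It uses only the two connectors of $P$. It then joins the ends of $P$ inside their copy of $K$, at cost more than $Am$.
\item It enters no chain, and uses some other connector. Its connectors and those of $P$ then contain a cycle of the cover, so it uses at least $A$ connectors.
\end{itemize}
In each case this part has length at least $r$. Since $r\ge(A-1)m\ge10(\rho+\frac14)m$, the total length is at least $(2\rho+1)r\ge(\rho+\frac14)(2r+5m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given $\beta$, let $G$ consist of $\lceil\beta\rceil+1$ copies of $G_{4\alpha}$ in series, and let $n$ be its number of vertices. Draw a pair $(F,E)$ in each copy. Let $f=O(\Delta^\gamma)$ bound the total number of faults.

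If $H\subseteq G$ has $o(n\Delta)$ edges, then by property~2 some outcome has every set $E$ disjoint from $H$. By property~1, $H$ is then not an $f$-FT $(\alpha,\beta)$-spanner. So every such spanner has $\Omega(n\Delta)$ edges.

On the other hand, $m_{4\alpha}\le R^{2L_0}\le k^{2/3}$. Hence $n^{1/k}=O(\Delta^{1/2})$ and $f^cn^{1+1/k}=O(n\Delta^{c\gamma+1/2})$. Letting $\Delta\to\infty$ gives
\[
c^*(\alpha,k)\ \ge\ \frac1{2\gamma}\ \ge\ \frac{e^{L_0/D}}{2\Lambda^{12}}.
\]
Finally, $L_0/D$ is at least an absolute constant times $\log k/(\alpha(\log\log k)^2)$.
\end{proof}

\section{Conclusions}
Up to $\log\log k$ factors, the price of fault tolerance changes at $\alpha=\log k$. Above this stretch an overhead close to $f$ suffices, even with additive stretch $O(k)$. Below it no fixed power of $f$ suffices, whatever the additive stretch. Three questions remain.
\begin{enumerate}
\item Is $c^*(\alpha,k)=k^{\Theta(1/\alpha)}$ for large constant $\alpha$, without the $\log\log k$ loss?
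\item For $\log k\ll\alpha\ll k$, we know that $c^*(\alpha,k)-1$ lies between $\Omega(1/\alpha)$ and $O(\log k/\alpha)$. What is its true order?
\item Our analysis uses the symmetry of separated collections. Does the sequential FT-greedy algorithm of \cite{PT} satisfy the same bounds for every order of the paths?
\end{enumerate}

\end{document}
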